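\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\db}{\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\tilde X}
\newcommand{\PP}{\mathbb P}

\title{Yukawa Hierarchies From Stability Walls In Horava-Witten M-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matter Kahler metric of Horava-Witten M-theory with nonstandard embeddings
is determined near a stability wall of the gauge bundle. Its eigenvalues are
proved to scale as definite powers of the $\kappa^{2/3}$ correction, with
exponents fixed by a linear program in the instanton and 5-brane charges. For
nondegenerate textures the shape of the unitarity triangle becomes independent
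of the Calabi-Yau metric. A sum rule shows that, with the minimal spectrum and
Higgs doublets of opposite charge, this mechanism gives a full rank quark
hierarchy only if the instanton charges of the physical plane do \emph{not}
vanish. An anomaly free three generation model with a Wilson line is constructed
whose Kahler eigenvalues scale as $1:\lambda^2:\lambda^4$ and whose physical
down quark and charged lepton couplings scale as $\lambda^2:\lambda:1$, where
$\lambda^2\propto\kappa^{2/3}$.
\end{abstract}

\section{Introduction}

In heterotic M-theory \cite{hw} the quarks and leptons are zero modes of a gauge
bundle $V$ over a Calabi-Yau threefold $X$ at one end of the orbifold interval.
Their Kahler metric is corrected at order $\kappa^{2/3}$ by the instanton charge
$\beta^{(0)}$ of that plane and by the bulk 5-branes \cite{low}. Arnowitt and
Dutta \cite{ad} proposed that this correction is the origin of the fermion mass
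hierarchies. They took $\beta^{(0)}=0$, placed the 5-branes a distance
$d\simeq0.1$ from the hidden plane, and postulated a metric with eigenvalues of
order $1,d^2,d^4$. Its entries were fitted to the quark data, and later to the
leptons \cite{adh}, but were not derived from a compactification.

Much has since been learned about this metric. It gives hierarchies in the
standard embedding \cite{iko}, it can be approximated at large flux \cite{loc},
and it has been computed numerically \cite{num}. A recent numerical study of a
sum of line bundles obtains realistic hierarchies for all charged fermions by a
choice of complex structure \cite{cr}. A second approach uses stability walls,
where $V$ splits and extra $U(1)$ symmetries appear \cite{aglo}. These give
Froggatt-Nielsen \cite{fn} textures \cite{ago} that can fit the data
\cite{clln}. There the powers are read from selection rules, and the Kahler
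metric and the allowed couplings are assumed to be of order one. On the
mathematical side, Clarke and Tipler \cite{ct} proved that the Hermitian
Yang-Mills (HYM) connection converges at a wall.

We derive here a metric of the kind postulated in \cite{ad}. Sec.~2 gives its
exact exponents and leading coefficients at a wall with any number of summands.
Sec.~3 gives the physical Yukawa matrices, the unitarity triangle, and the role
of $\beta^{(0)}$. Sec.~4 constructs a stable $SU(5)$ bundle for which the
holomorphic down type couplings are also proved to have rank three. We know of
no earlier nonstandard embedding in which a three step hierarchy of normalized
couplings has been derived analytically with no assumption on the couplings or
the metric. The model is not fully realistic, and no fit to data is attempted.

\section{Kahler Metric}

Let $\beta^{(0)}=c_2(V)-\frac12c_2(TX)$, and let $\beta^{(n)}$ be the class of
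the 5-brane at $z_n=x_n/\pi\rho$, with $z_0=0$. Up to a positive factor, the
square of the Kahler class is piecewise linear in $z$, and its slope drops by a
positive multiple of $\beta^{(n)}$ at $z_n$ \cite{low,losw}. If $\omega_0^2$ is
its orbifold average, the class on the physical plane is therefore
\begin{equation}
\tfrac12[\omega_t^2]=\tfrac12[\omega_0^2]+t\Delta,\qquad
\Delta=\sum_{n\ge0}(1-z_n)^2\beta^{(n)},
\label{shift}
\end{equation}
where $t$ is a positive multiple of the expansion parameter
$\epsilon\propto\kappa^{2/3}$. This is the known correction to the slope
\cite{bmw}. In the regime of \cite{ad} one moves a factor $d^2$ from $\Delta$
into $t$. By the hard Lefschetz theorem and Yau's theorem, Eq.~(\ref{shift})
defines a smooth family of Ricci-flat metrics $\omega_t$ for small $t$.

We work with the classical gauge theory on the physical plane, reduced on
$(X,\omega_t)$. Massive Calabi-Yau modes and higher derivative and
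nonperturbative corrections are neglected. No further approximation is made.
The complex structure of $X$ and the holomorphic bundle $V$, with $\det V$
trivial, are held fixed.

A matter multiplet is a class $\nu\in H^1(X,E)$, where $E$ is $V$, $\wedge^2V$
or a dual, twisted by a flat unitary line bundle from the Wilson line. Up to a
family independent factor its Kahler metric is
\begin{equation}
G(\nu,\nu)=\min_s\|\nu+\db s\|^2,
\label{metric}
\end{equation}
where the $L^2$ norm uses $\omega_t$ and the HYM metric $h_t$ of $V$. We put
$\lambda=\sqrt t$, and write $u\asymp v$ when $u/v$ stays between two positive
constants as $t\to0^+$.

At a wall, $V$ is a successive extension of $\omega_0$-stable pieces
$V_1,\dots,V_k$ of degree zero. As in \cite{ct}, we assume that these are
locally free and pairwise nonisomorphic. Their degrees for $\omega_t$ are
$t\xi_a$, where
\begin{equation}
\xi_a=\Delta\cdot c_1(V_a).
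\end{equation}

Assign to the pieces \emph{levels} $n_a$, with integer differences and
$\sum n_a\,{\rm rk}V_a=0$. Suppose that $V$ has a decreasing filtration by
holomorphic subbundles with $\cF^p/\cF^{p+1}=\bigoplus_{n_a=p}V_a$. For
$n_b=n_a+1$ the filtration defines extension classes
$\phi_{ba}\in H^1(V_a^*\otimes V_b)$, and we draw an arrow $a\to b$ if
$\phi_{ba}\ne0$. We call $(n_a)$ a \emph{flow grading} if this graph is
connected and there are numbers $f_{ab}>0$ on its arrows with
\begin{equation}
\sum_{b:\,a\to b}f_{ab}-\sum_{c:\,c\to a}f_{ca}=\xi_a\quad\text{for all }a.
\label{flow}
\end{equation}
Such a grading exists for every generic approach to the wall from the stable
side.

\begin{lemma}
Suppose that $V$ is $\omega_t$-stable for small $t>0$, and that no proper
nonempty subset of the $\xi_a$ sums to zero. Then $V$ has a flow grading, given
by the unique normalized solution of the linear program (\ref{lp}) below.
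\end{lemma}

\begin{proof}
Give each $V_a$ its HYM metric $h_a$ for $\omega_0$. Write $\db=\db_0+\gamma$ on
$\bigoplus V_a$, ordered so that the block $\gamma_{ba}$ vanishes unless $b>a$.
By induction on $b-a$, a unipotent gauge transformation makes
$\db_0^*\gamma=0$. Let $\mathcal Q$ be the graph with an edge from $a$ to $b$
whenever $\gamma_{ba}$ has a nonzero harmonic part. Integrability gives
$\db_0\gamma=-\gamma\wedge\gamma$. Hence, by induction again, $\gamma_{ba}$ is
harmonic unless $\mathcal Q$ has a directed path of length at least two from $a$
to $b$, and it vanishes if there is no path. Consider the problem
\begin{equation}
\text{minimize }-\sum_an_a\xi_a\quad\text{subject to}\quad
n_b-n_a\ge1\text{ on the edges of }\mathcal Q.
\label{lp}
\end{equation}
It is feasible, as $n_a=a$ shows. For feasible $n$, the pieces with $n_a>p$ form
a holomorphic subbundle, so stability gives $\sum_{n_a>p}\xi_a\le0$. Integration
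over $p$ shows that the objective is nonnegative. An optimum therefore exists.

Linear programming duality gives $f\ge0$ obeying Eq.~(\ref{flow}), supported on
edges where every optimum has $n_b-n_a=1$. The $\xi_a$ sum to zero on each
connected component of this support, so the support connects all vertices. The
optimum is thus unique up to a shift and has integer differences. It defines a
filtration whose arrows are the edges with $n_b-n_a=1$. If $f$ vanishes on some
arrow, make it slightly positive there and compensate along a spanning tree of
the support.
\end{proof}

A flow grading induces levels on each matter bundle $E$, with graded pieces
$E_p$. We assume $H^0(E_p)=0$ for all $p$. Then the groups $H^1(\cF^pE)$ inject
into $H^1(E)$ and filter it, and the successive quotients inject into
$H^1(E_p)$. Choose a basis $\nu_I$ adapted to this filtration, with levels $p_I$
and leading parts $\nu_I^0\in H^1(E_{p_I})$.

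\begin{theorem}
Let $V$ have a flow grading. Then $V$ is $\omega_t$-stable for small $t>0$, and
\begin{equation}
G_{IJ}=\lambda^{p_I+p_J}\big(G^0_{IJ}+O(\lambda)\big).
\label{main}
\end{equation}
Here $G^0$ is positive definite and block diagonal in the level. It is the Gram
matrix of the harmonic forms representing the $\nu_I^0$, taken with $\omega_0$
and $\bigoplus e^{2x_a}h_a$. The point $x$ is the unique minimum, with
$\sum x_a\,{\rm rk}V_a=0$, of
\begin{equation}
\Phi(x)=\sum_{a\to b}\|\phi_{ba}\|^2e^{2(x_b-x_a)}+4\pi\sum_a\xi_ax_a ,
\end{equation}
where the $\phi_{ba}$ are harmonic. In particular the eigenvalues of $G$ are
$\asymp t^{p_I}$.
\end{theorem}

The proof reduces the HYM equation to a finite dimensional one, as in
\cite{ct,dms}. The flow grading makes the reduced equation nondegenerate. A
related quadratic program governs the HYM heat flow \cite{hkkp}.

\begin{proof}
Write $\db=\db_0+\sum_{j\ge1}\gamma_j$, where $\gamma_j$ raises the level by
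$j$. The form $\gamma_1$ is $\db_0$-closed, and a change of smooth splitting
makes it the harmonic form $\phi$. With $g=\bigoplus\lambda^{n_a}$, the operator
\begin{equation}
\db_\lambda=g\,\db\,g^{-1}=\db_0+\lambda\phi+\lambda^2\gamma_2+\cdots
\end{equation}
is polynomial in $\lambda$.

Fix $h=\bigoplus h_a$, whose determinant is flat. Let $\mathfrak t$ be the space
of constant real traceless block scalars. For $x\in\mathfrak t$ and a traceless
Hermitian endomorphism $v\perp\mathfrak t$, set
\[
\Psi(\lambda,x,v)=i\Lambda_{\omega_t}F\big(e^ve^x\db_\lambda e^{-x}e^{-v},\,h\big),
\qquad t=\lambda^2 ,
\]
where $F$ is the Chern curvature. This is a smooth map, from $C^{2,\alpha}$ in
$v$ to traceless Hermitian endomorphisms of class $C^{0,\alpha}$. At
$\lambda=0$, $v=0$ its derivative in $v$ is the connection Laplacian
$\nabla^*\nabla$. The kernel of this Laplacian on traceless Hermitian
endomorphisms is $\mathfrak t$, because the $V_a$ are stable and nonisomorphic.

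Since $\phi$ is harmonic, $\Lambda\partial_0\phi=0$, and so
$\Psi(\lambda,x,0)=O(\lambda^2)$. The implicit function theorem solves the
component of $\Psi=0$ orthogonal to $\mathfrak t$ by a smooth
$v(\lambda,x)=O(\lambda^2)$. It remains to make the integrated trace of each
diagonal block vanish.

At order $\lambda^2$, the terms in $\gamma_2$ are off diagonal and
$\nabla^*\nabla v$ integrates to zero. The variation of $\omega_t$ contributes
$2\pi\xi_a$ by the Chern-Weil formula. The remaining term is
$-i\Lambda(\phi_x\wedge\phi_x^\dagger+\phi_x^\dagger\wedge\phi_x)$, with
$\phi_x=e^x\phi e^{-x}$. Thus
\begin{align}
\lambda^{-2}\!\int_X{\rm tr}_{V_a}\Psi
&=2\pi\xi_a+\sum_{c\to a}\|\phi_{ac}\|^2e^{2(x_a-x_c)}
 -\sum_{a\to b}\|\phi_{ba}\|^2e^{2(x_b-x_a)}+O(\lambda)\nonumber\\
&=\tfrac12\,\partial\Phi/\partial x_a+O(\lambda),
\end{align}
and the left side extends smoothly to $\lambda=0$. By Eq.~(\ref{flow}),
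\[
\Phi=\sum_{a\to b}\Big[\|\phi_{ba}\|^2e^{2(x_b-x_a)}-4\pi f_{ab}(x_b-x_a)\Big].
\]
Each term has positive second derivative and tends to $+\infty$ as
$x_b-x_a\to\pm\infty$. The graph is connected, so $\Phi$ has a unique,
nondegenerate minimum on $\mathfrak t$. A second use of the implicit function
theorem gives a solution $x(\lambda)$.

We have found an HYM metric $h_t=\hat h_\lambda(g\,\cdot,g\,\cdot)$, with
$\hat h_\lambda$ smooth in $\lambda$ and $\hat h_0=\bigoplus e^{2x_a}h_a$. The
pairs $(x,v)$ parametrize all nearby metrics of the same determinant, so this
solution is isolated among them. A decomposable HYM bundle would have a curve of
such solutions, obtained by rescaling its summands. Hence $V$ is stable.

Now represent $\nu_I$ by a form with values in $\cF^{p_I}E$. Then
$\lambda^{-p_I}g\nu_I$ is $\db_\lambda$-closed and polynomial in $\lambda$, and
at $\lambda=0$ it represents $\nu_I^0$. Its harmonic part is obtained by applying
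\[
1-\db_\lambda(\db_\lambda^*\db_\lambda)^{-1}\db_\lambda^* .
\]
This operator is smooth at $\lambda=0$, because $H^0(E_p)=0$ makes
$\db_0^*\db_0$ invertible on sections. Eq.~(\ref{main}) follows. The $\nu_I^0$
are linearly independent and different levels are orthogonal, which gives the
stated properties of $G^0$.
\end{proof}

The theorem allows extra vector-like pairs to become massless on the wall. It
also covers $k=1$: if $V$ is stable at $t=0$, all levels vanish and the
$\kappa^{2/3}$ term generates no hierarchy. The metric of \cite{ad} therefore
cannot arise as a small correction at such a point. At a wall, three families on
consecutive levels give eigenvalues in the ratio $1:t:t^2$. For $t\propto d^2$
this is the pattern $1:d^2:d^4$, which in \cite{ad} required cancellations among
the entries.

\section{Physical Yukawa Matrices}

Give a field of level $p$ the charge $q=-p$. The holomorphic coupling
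$Y_{IJ}=\int\Omega\wedge\nu_I\wedge\nu'_J\wedge\nu_H$ is independent of $t$. It
vanishes if $q_I+q'_J+q_H<0$, since the invariant tensor that contracts the
bundle indices has level zero. By Eq.~(\ref{main}), the physical matrix in units
of the gauge coupling is
\begin{equation}
y=T\,\big(\lambda^{q_I+q'_J+q_H}Y_{IJ}\big)\,T'^{\,\sf T},
\label{phys}
\end{equation}
where the normalizing matrices $T,T'$ have invertible limits. Taking norms of
exterior powers gives the following, with no genericity assumption on $Y$.

\begin{corollary}
The singular values of $y$ are bounded as $t\to0$. For $j\le{\rm rk}\,Y$, the
product of the $j$ largest is $\asymp\lambda^{m_j}$. Here $m_j$ is the minimum
of $jq_H+\sum q_I+\sum q'_J$ over the row and column sets of the nonzero
$j\times j$ minors of $Y$.
\end{corollary}

We turn to the mixing. Suppose there are three each of $Q$, $u^c$ and $d^c$,
with $q_1>q_2>q_3$ in each case. Suppose also that the $33$ entry and the lower
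right $2\times2$ minor of $Y^u$ and of $Y^d$ are nonzero, the rows being
labelled by $Q$. Let $N_f$, $f=u,d$, be the upper triangular matrix with unit
diagonal whose last column, and whose last two columns, span the same spaces as
those of $Y^f$. Put $C=N_u^{-1}N_d$.

\begin{corollary}
If $C_{12}C_{23}\ne0$, then $|V_{us}|\asymp\lambda^{q_1-q_2}$ and
$|V_{cb}|\asymp\lambda^{q_2-q_3}$, where the $q_i$ are the charges of $Q$, and
\begin{equation}
\bar\rho+i\bar\eta\equiv-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}
\ \longrightarrow\ \frac{C_{13}}{C_{12}C_{23}}\qquad(t\to0).
\label{apex}
\end{equation}
\end{corollary}

\begin{proof}
Let $\Sigma={\rm diag}(\lambda^{q_i})$ and $\Sigma'={\rm diag}(\lambda^{q'_j})$,
and choose $T,T'$ lower triangular. Then
$y=\lambda^{q_H}\Sigma\hat Y\Sigma'$ with $\hat Y\to T_0YT'_0$, where $T_0,T_0'$
are diagonal. The same $T_0$ occurs for $u$ and $d$.

Let $U$ be the matrix of left singular vectors, in order of increasing mass. The
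matrix $\Sigma^{-1}yy^\dagger\Sigma$ is proportional to
$\hat Y\Sigma'^2\hat Y^\dagger\Sigma^2$. After rescaling it tends to a rank one
matrix with nonzero trace, whose image is spanned by the last column of $T_0Y$.
This fixes the limiting direction of the last column of $\Sigma^{-1}U$. The same
argument on the exterior square fixes the span of the last two columns. Hence
$U=\Sigma\hat N\Sigma^{-1}R$, where $\hat N\to T_0NT_0^{-1}$ is upper triangular
with unit diagonal and $R$ is lower triangular.

Since $\Sigma\hat N\Sigma^{-1}\to1$, a choice of phases gives $R\to1$, and then
$\Sigma^{-1}R\Sigma\to1$. So $\Sigma^{-1}U\Sigma\to T_0NT_0^{-1}$. With
$V_{\rm CKM}^*=U_u^\dagger U_d$ we get
$\Sigma^{-1}V^*_{\rm CKM}\Sigma\to T_0CT_0^{-1}$ and $V_{\rm CKM}\to1$.
Unitarity gives $V_{cd}/V_{us}^*\to-1$, and $T_0$ cancels from the ratio
(\ref{apex}).
\end{proof}

The limiting angles $\beta$ and $\gamma$ can thus be computed from the
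holomorphic couplings and the filtration alone. Neither the Ricci-flat nor the
HYM metric is needed. An analogous cancellation of wave function factors is
known in warped models \cite{cghnp}.

We now examine the condition $\beta^{(0)}=0$. Let $V$ have rank five, with a
Wilson line breaking $SU(5)$ to the Standard Model group, and define
\begin{equation}
\mathcal A=-\beta^{(0)}\cdot\sum_an_a\,c_1(V_a),\qquad q_\mu=q_{H_u}+q_{H_d}.
\end{equation}

\begin{theorem}
Let $V$ have a flow grading, and let the graded pieces of the matter bundles and
of their duals have no sections. Suppose that the massless charged spectrum is
that of the MSSM and that $\det Y^u\det Y^d\ne0$. Then
\begin{equation}
|\det y^u\det y^d|\asymp\lambda^\delta,\qquad
0\le\delta=\mathcal A+3q_\mu-M,
\label{sum}
\end{equation}
where $M\ge0$ vanishes exactly when no extra colored states become massless on
the wall. If $\beta^{(0)}=0$ and $q_\mu\le0$, all six quark Yukawa couplings are
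$\asymp1$.
\end{theorem}

\begin{proof}
The spectral sequence of the filtered bundle $E$ starts from the groups
$H^1(E_p)$ and $H^2(E_p)$. Its differentials cancel classes in pairs, one in
$H^1$ at level $p$ and one in $H^2$ at level $p+r$, with $r\ge1$. For $Q$, $u^c$
and $d^c$ there are no mirror fields, so $H^2(E)=0$. Hence
\[
\sum_Iq_I=\sum_pp\,\chi(E_p)-M_E,
\]
where $M_E$ is the sum of $r$ over the cancelled pairs. A flat twist does not
change $\chi$. Eq.~(\ref{phys}) therefore gives $\delta=3a+b+3q_\mu-M$, with
\[
a=\sum_pp\,\chi(\cF^p/\cF^{p+1}),\qquad b=\sum_pp\,\chi\big((\wedge^2V)_p\big),
\qquad M=2M_Q+M_u+M_d .
\]

Let $r_1,\dots,r_5$ be the Chern roots of $\bigoplus V_a$ and $w_i$ their
levels, so that $\sum r_i=\sum w_i=0$. Put $\mathcal N=\sum w_ir_i=\sum
n_ac_1(V_a)$. Then
\begin{align*}
\sum_{i<j}(w_i+w_j)(r_i+r_j)&=3\mathcal N,\\
\sum_{i<j}(w_i+w_j)(r_i+r_j)^3&=-3\sum_iw_ir_i^3+3\mathcal N\sum_ir_i^2 .
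\end{align*}
Using $\chi=\int(r^3/6+c_2(TX)\,r/12)$ and $\sum r_i^2=-2c_2(V)$, we find
$3a+b=\mathcal A$.

The singular values are bounded, so $\delta\ge0$. If $\beta^{(0)}=0$ and
$q_\mu\le0$, then $\delta=0$, and no singular value can tend to zero.
\end{proof}

Eq.~(\ref{sum}) is a geometric form of the relation between mass determinants
and $U(1)$ anomalies \cite{anom}. That the anomaly of a split bundle is
proportional to $\beta^{(0)}$ is known \cite{aglp}. One has $q_\mu=0$ whenever
the two Higgs doublets come from mutually dual pieces, as in both models of
\cite{clln}. In that case the condition $\beta^{(0)}=0$ of \cite{ad} excludes a
full rank hierarchy in powers of $t$, wherever the 5-branes lie.

The other condition of \cite{ad} has the opposite effect. When the 5-branes
reach the hidden plane, $\Delta=\beta^{(0)}$, and for $k>1$ Eq.~(\ref{flow})
gives
\begin{equation}
\mathcal A=-\sum_an_a\xi_a=\sum_{a\to b}f_{ab}>0 .
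\end{equation}
Supersymmetry then guarantees the sign of $\mathcal A$ that a hierarchy needs.

\section{A Three Generation Model}

\begin{theorem}
There is a smooth Calabi-Yau threefold $X$ with $\pi_1(X)=\mathbb Z_2$, a rank
five bundle $V$ with trivial determinant, a Wilson line and a set of 5-branes
with the following properties for all small $t>0$.
\begin{enumerate}
\item[(i)] $V$ is stable and the anomaly cancels with a trivial hidden bundle.
The visible gauge group is that of the Standard Model, with three generations
and no $\overline{\bf10}$ multiplets.
\item[(ii)] The Kahler eigenvalues of each of $Q$, $u^c$, $e^c$ scale as
$1:\lambda^2:\lambda^4$.
\item[(iii)] There is a massless doublet $H_d$ for which $y^d$ and $y^e$ have
rank three, with singular values $\asymp\lambda^2$, $\asymp\lambda$ and
$\asymp1$.
\end{enumerate}
\end{theorem}

The rest of this section is the proof.

\paragraph{The manifold.}
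Let $\tau(x,y)=(-x,-y)$ on $\PP^1\times\PP^1$. Blowing up $\pm(1,1)$ gives a del
Pezzo surface $S'$ of degree six. Its conic classes $H_1',H_2',H_3'$ obey
$H_i'\cdot H_j'=1-\delta_{ij}$, the first two being the rulings, and
$c'=c_1(S')=\sum H'_i$. Its six lines form three $\tau$-orbits
$B_i=c'-2H_i'$.

Blowing up also $\pm(2,3)$ gives a surface $S$ of degree four. It is del Pezzo,
since no two of the four points share a ruling and no $(1,1)$ curve contains
them all. Let $H_i$ be the pullbacks of the three conic classes, and let
$D=e+\tau e$ be the new exceptional divisor. Then $c=c_1(S)=\sum H_i-D$, and the
$\bar H_i=c-H_i$ are also conic classes. The sixteen lines of $S$ form the
orbits $D$, $c-D$, $2H_i-D$ and $c+D-2H_i$.

On each surface $\tau$ has four fixed points, at which all odd anticanonical
sections vanish. The even sections have no common zero: by very ampleness such a
point would be fixed, and then every section would vanish there. By Bertini's
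theorem, a general invariant anticanonical divisor $\tX\subset P=S\times S'$ is
smooth and misses the fixed points. By the Lefschetz theorem it is simply
connected, with the same $H_2$ and Picard group as $P$. We take $X=\tX/\tau$.

\paragraph{The line bundles.}
Write classes on $P$ as $(A;A')$, and define
\[
A_1=\bar H_3-2H_2,\qquad A_2=\bar H_1-2H_3,\qquad A_3=H_2-2\bar H_3 .
\]
These obey
\begin{equation}
A_1+D=H_1-H_2,\qquad A_2+D=H_2-H_3,\qquad A_1+A_2+A_3=K_S-D .
\label{rel}
\end{equation}
The pieces of $V$ are the five line bundles in the following table. Their
product is trivial. The numerical entries refer to $\tX$ and are derived below.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&Class&$h^1$&$n_a+\frac95$&$\beta^{(0)}\cdot L_a$&$W_1\cdot L_a$\\\hline
$L_1$&$(A_1;\,0)$&2&0&$-2$&8\\
$L_2$&$(A_2;\,0)$&2&1&$-4$&8\\
$L_3$&$(A_3;\,B_3)$&2&2&0&$-4$\\
$L_4$&$(H_1+H_2;\,-H_1')$&0&3&$-4$&0\\
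$L_5$&$(H_3;\,H_3'-H_2')$&0&3&10&$-12$\\\hline
\end{tabular}
\end{center}

Cohomology is computed from the K\"unneth formula, Serre duality and the
sequence $0\to L\otimes K_P\to L\to L|_{\tX}\to0$. We use three facts about the
surfaces.
\begin{itemize}
\item Two conic classes $H,\hat H$ with $H\cdot\hat H=1$ define a blow-down to
$\PP^1\times\PP^1$. So $mH+n\hat H$ has the cohomology of $\cO(m,n)$, and it is
acyclic if $m$ or $n$ equals $-1$.
\item Nef classes have no higher cohomology.
\item $h^\bullet(B_3)=(1,0,0)$ and $h^\bullet(-B_3)=(0,1,0)$.
\end{itemize}
Each $A_i$ is of type $\cO(1,-2)$, so $h^\bullet(A_i)=(0,2,0)$ and $A_i+K_S$ is
acyclic. Thus $h^\bullet(\tX,L_i)=(0,2,0,0)$ for $i\le3$, and these classes come
from $P$. The bundles $L_4$ and $L_5$ are acyclic on both $P$ and $\tX$.

We shall also need
\begin{equation}
H^2(P,L_aL_b)=0\quad(a\ne b),\qquad H^1(\tX,L_1L_3)=H^1(\tX,L_2L_3)=0 .
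\label{van}
\end{equation}
For $ab=14,15,24,25,34$ the $S'$ factor is acyclic. For $ab=13,23$ the $S$
factor is acyclic by Eq.~(\ref{rel}). The bundle $L_4L_5=(c+D;-B_3)$ has only
$H^1$. For $ab=12,35$ the $S'$ factor has only $H^0$, and the Serre dual of the
$S$ factor is a nonzero class of anticanonical degree at most zero, which has no
sections. This proves the first statement. For the second, $H^1(\tX,L_iL_3)$ is
dual to $H^2(P,(L_iL_3)^{-1})$. The bundles $(L_iL_3)^{-1}$ are
$(H_2+\bar H_3;-B_3)$ and $(H_1+\bar H_2;-B_3)$, which have only $H^1$.

\paragraph{The wall.}
For a Kahler class $(J;J')$, the product of its square with $(A;A')$ on $\tX$ is
\[
A\cdot\big[2(J'\!\cdot c')J+J'^2c\big]+A'\cdot\big[2(J\cdot c)J'+J^2c'\big].
\]
Take the invariant classes with
\begin{equation}
J\cdot(H_1,H_2,H_3,D)=(4+s,\,3,\,2-s,\,1),\qquad
J'\cdot(B_1,B_2,B_3)=\tfrac{4s}{3}(1,1,4).
\end{equation}
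For $0<s<\frac12$ they are positive on all lines, and hence ample. One finds
$J\cdot c=8$, $J^2=11-4s-2s^2$, $J'\cdot c'=8s$ and $J'^2=8s^2$. The product
above vanishes identically for $L_1,L_2,L_5$. For $L_3$ it is
$-\frac23(78s^2+100s-33)$, which has a root in $(0,\frac12)$. At this root all
five degrees vanish, and this defines $\omega_0$. The $L_a$ and $L_aL_b$ have
degree zero and nonzero first Chern class, so neither they nor their duals have
sections.

\paragraph{The bundle.}
Since $\chi(S,A_2-A_1)=-2$, there is a nonsplit extension
$0\to A_2\to U_2\to A_1\to0$ on $S$. On the line $e$ the degrees of
$A_1,A_2,A_3$ are $1,1,-2$, so $U_2|_e=\cO(1)^2$. The restriction map
\[
H^1(S,A_3\otimes U_2^*)\longrightarrow H^1(D,A_3\otimes U_2^*)
\]
is onto. Indeed $H^2(S,A_3-A_i-D)=0$ for $i=1,2$, because the Serre dual has
anticanonical degree $-2$. We may therefore choose an extension
$0\to A_3\to U_S\to U_2\to0$ which restricts on both $e$ and $\tau e$ to
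\begin{equation}
0\to\cO(-2)\to\cO^3\to\cO(1)^2\to0 .
\label{triv}
\end{equation}
Its component in $H^1(A_3-A_2)$ is nonzero, since $\cO(1)$ is not a subbundle of
$\cO^3$.

Pull $U_S$ back to $P$ and push it out along the map $A_3\to L_3$ given by the
section of $B_3$. This gives a bundle $U$ with pieces $L_1,L_2,L_3$. The map
$U_S\to U$ induces isomorphisms
$H^1(S,U_S)\cong H^1(P,U)\cong H^1(\tX,U)$. Finally define
\begin{equation}
0\to L_4\oplus L_5\to V\to U\to0 .
\end{equation}
The bundles $L_{4,5}L_{1,2}^{-1}$ are acyclic on $P$, so this extension is
specified by classes in $H^1(P,\cdot)$ of
\[
L_4L_3^{-1}=(H_1+2\bar H_3;\,-H_1'-B_3),\qquad
L_5L_3^{-1}=(\bar H_2+\bar H_3;\,H_3'-H_2'-B_3).
\]
The $S$ factors have sections, and the $S'$ factors have $\chi=-2$ and $-4$. We
can thus take both classes nonzero.

The four extension classes $1\to2$, $2\to3$, $3\to4$ and $3\to5$ stay nonzero on
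$\tX$. To see this, note that in each case neither factor of
$L_bL_a^{-1}\otimes K_P$ has a section, so its $H^1$ vanishes. For the $S$
factors in the last two cases this follows from their intersection $-1$ with
$\bar H_3$. All the other factors have negative anticanonical degree.

The construction can be made equivariant. Choose the extension classes as
eigenvectors of $\tau$, averaging in the case of $U_S$, and linearize the $L_a$
so that these classes are invariant. The class $3\to4$ can have either parity,
because $H^0(H_1)$ contains both. So both linearizations of $L_4$ are available.
Reversing all five linearizations changes that of $\det V$ but not that of
$\wedge^2V$, and we use this to make $\det V$ trivial on $X$.

With the Wilson line ${\rm diag}(1,1,1,-1,-1)$, the doublets $Q,L,H_d$ are odd
and $u^c,d^c,e^c$ are even. By the index theorem on $X$, each of $L_1,L_2,L_3$
supplies one class of each parity. There is therefore one generation on each of
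three consecutive levels, and $H^2(\tX,V)=0$.

\paragraph{The 5-branes.}
Write curve classes as pairs that meet divisors factor by factor. Then
$c_2(T\tX)=(12c;12c')$, and the square of $(A;A')$ on $\tX$ is
$\big(2(A'\!\cdot c')A+A'^2c\,;\ 2(A\cdot c)A'+A^2c'\big)$. From
$c_2(V)=-\frac12\sum L_a^2$ we obtain
\begin{align}
\beta^{(0)}&=(2H_1-4H_3;\ 5H_1'+3H_2'-5H_3'),\\
W=c_2(T\tX)-c_2(V)&=(4c+2\bar H_1+4H_3;\ 7B_1+6B_2+2B_3).
\end{align}
For a line $\ell\subset S$, the equation of $\tX$ is linear along $\ell$, and
its two coefficients have a common zero on $S'$. So $\tX$ contains a curve
$\ell\times{\rm pt}$, and likewise for the lines of $S'$. Twice any invariant
conic class is a sum of two orbits of lines. Hence $W_1=(4D;6B_2)$ and
$W_2=W-W_1$ are represented by invariant effective curves, which descend to $X$.
There is no torsion condition: $H_2(\tX,\mathbb Z)$ is a permutation module, so
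its group of coinvariants $H_2(X,\mathbb Z)$ is torsion free.

Place $W_1$ at $z_1$ and $W_2$ a distance $d$ from the hidden plane, and put
$u=(1-z_1)^2$. The graph of arrows is a tree, and the table gives the solution
of Eq.~(\ref{flow}) on $X$:
\begin{equation}
(f_{12},f_{23},f_{34},f_{35})=(4u-1,\ 8u-3,\ 2,\ 6u-5)+O(d^2).
\end{equation}
These are positive for $\frac56<u<1$ and $d$ small enough. The levels in the
table then form a flow grading, and Theorem 1 gives (i) and (ii).

\paragraph{The couplings.}
By Eq.~(\ref{triv}), $U_S(D)$ restricts to $\cO(-1)^3$ on each component of $D$.
Hence $H^1(U_S)\to H^1(U_S(D))$ is an isomorphism. By Eq.~(\ref{rel}),
$\wedge^2U_S=U_S^*(K_S-D)$ is the Serre dual of $U_S(D)$. It follows that
\begin{equation}
H^1(S,U_S)\times H^1(S,\wedge^2U_S)\longrightarrow H^2(S,K_S-D)\cong\mathbb C
\label{pair}
\end{equation}
is a perfect pairing of six dimensional spaces.

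Its target is isomorphic to $H^2(P,\det U)$. This injects into
$H^2(\tX,\det U)$, because $H^2(P,\det U\otimes K_P)$ is dual to
$H^2(P,L_4L_5)=0$. By Serre duality on $\tX$, some $\tau$-eigenvector
$\zeta\in H^1(\tX,L_4L_5)\subset H^1(\tX,\wedge^2V)$ pairs nontrivially with it.
We choose the linearization of $L_4$ that makes $\zeta$ odd, and take $\zeta$ as
$H_d$.

Since $\zeta$ takes values in $L_4L_5$, the coupling
$\int\Omega\wedge\nu\wedge\nu'\wedge\zeta$ depends only on the images of $\nu$
in $H^1(U)$ and of $\nu'$ in $H^1(\wedge^2U)$. By the first part of
Eq.~(\ref{van}), every class of $H^1(P,\wedge^2U)$ lifts to $\wedge^2V$. The
coupling therefore contains the perfect pairing (\ref{pair}), and has rank six
in $\nu$. It is $\tau$-invariant and $\zeta$ is odd, so it splits into a $Qd^c$
block and an $e^cL$ block, each of rank three.

By the second part of Eq.~(\ref{van}), the coupling vanishes on all $\nu'$ of
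level greater than $n_1+n_2$. The nonzero entries in the row of the family from
$L_a$ thus all have total charge
\[
-(n_a+n_1+n_2+n_4+n_5)=n_3-n_a=2,\ 1,\ 0\qquad(a=1,2,3).
\]
The three rows are independent, so every set of rows has a nonzero maximal
minor. Corollary 1 now gives (iii). \hfill$\square$

\section{Conclusion}

A Kahler metric of the form proposed in \cite{ad} does arise in Horava-Witten
theory when the orbifold average of the Kahler class lies on a stability wall.
The $\kappa^{2/3}$ term then supplies the small parameter, and the exponents
follow from the holomorphic structure of $V$ and from the charges and positions
of the sources. Vanishing instanton charge on the physical plane is not needed.
Under the hypotheses of Theorem 2, with $q_\mu\le0$, it prevents the hierarchy.

The model of Sec.~4 realizes the mechanism for down quarks and charged leptons,
but it is not a complete theory of flavor. Its classical up type couplings
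vanish, since they factor through $H^2(P,\wedge^2V)=0$. It also has vector-like
${\bf5}+\bar{\bf5}$ multiplets, so Theorem 2 does not apply to it. We have not
addressed why the moduli should be stabilized at the wall, nor walls whose
pieces are singular or repeated. The main remaining problem is to find a bundle
with the minimal spectrum and both quark matrices of full rank.
Eq.~(\ref{sum}) gives a necessary condition for such a bundle to be
hierarchical, and Eq.~(\ref{apex}) would give its limiting unitarity triangle by
algebraic geometry alone.

\end{document}
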